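\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OOO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Totally tangent lines of plane curves]{The maximal number of totally tangent lines of a smooth plane curve in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H50, 14G17, 14J28}

\begin{abstract}
Let $C$ be a smooth plane curve of degree $d\ge 4$ over an algebraically closed field.
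We prove that at most $(d-1)^3+1$ lines are tangent to $C$ wherever they meet it,
and determine the curves attaining this bound.
Unless $C$ is a Hermitian curve, the number is at most $4(d^2-9)$.
The exponent $2$ in this second bound is optimal in every positive characteristic.
It follows that the Fermat sextic double plane in characteristic $5$
is the only smooth sextic double plane with more than $216$ lines.
\end{abstract}

\maketitle

\section{Introduction}
Let $C\subset\P^2$ be a smooth curve of degree $d\ge 4$
over an algebraically closed field $k$ of characteristic $p\ge 0$.
If $d=4$, then $C$ has $28$ bitangents when $p\ne 2$ (see~\cite{Mumford}),
and at most $7$ when $p=2$ (see~\cite{SV}).
Degtyarev~\cite{Degtyarev} proved that the maximal number of tritangents of a smooth complex sextic is $72$.
Positive characteristic, which is excluded in~\cite{Degtyarev}, behaves differently:
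the Fermat sextic in characteristic $5$ has $126$ tritangents.
Counting these lines amounts to counting the lines on the double plane branched along $C$.
For smooth surfaces in $\P^3$, the corresponding problem in arbitrary characteristic
was solved by Page, Ryan and Smith~\cite{PRS}.
\par\medskip
Here we solve the problem for plane curves.
We give a bound valid in all characteristics, classify the curves that attain it,
and find the order of growth that remains when the Hermitian curves are removed.
\par\medskip
A line $l$ is \emph{totally tangent} to $C$ if the intersection multiplicity is at least $2$ at every point of $l\cap C$.
It is \emph{splitting} if all these multiplicities are even.
Let $t(C)$ and $s(C)$ be the numbers of totally tangent lines and of splitting lines, so that $s(C)\le t(C)$.
We call $C$ \emph{Hermitian} if $p>0$, $d-1$ is a power of $p$,
and $C$ is projectively equivalent to $x_0^d+x_1^d+x_2^d=0$.

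\begin{theorem}\label{thm:main}
Let $C$ be a smooth plane curve of degree $d\ge 4$.
If $C$ is Hermitian, then $t(C)=(d-1)^3+1$. Otherwise
$$
t(C)\le 4(d^2-9).
$$
In particular $t(C)\le (d-1)^3+1$ always holds,
with equality if and only if $C$ is Hermitian, or $d=4$ and $p\ne 2$.
\end{theorem}

Suppose that $d$ is even and $p\ne 2$, and let $X_C\to\P^2$ be the double covering branched along $C$.
A \emph{line} on $X_C$ is a curve that is mapped isomorphically onto a line of $\P^2$.
There are two lines on $X_C$ over each splitting line, and no others.
All totally tangent lines of a Hermitian curve have contact of order $d$. Hence we obtain:

\begin{corollary}\label{cor:double}
Let $d\ge 6$ be even and $p\ne 2$.
Then $X_C$ contains $2(d-1)^3+2$ lines if $C$ is Hermitian, and at most $8(d^2-9)$ lines otherwise.
For $d=6$, the $K3$ surface $X_C$ contains $252$ lines if $p=5$ and $C$ is projectively equivalent to the Fermat sextic,
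and at most $216$ lines in all other cases.
\end{corollary}

In characteristic $2$, no curve of even degree is Hermitian, and the bound for splitting lines takes another form.

\begin{proposition}\label{prop:two}
Let $p=2$ and let $d\ge 4$ be even. Then $s(C)\le d^2-3d+3$.
Equality holds if and only if $r=d-2$ is a power of $2$ and $C$ is projectively equivalent to a curve
\begin{equation}\label{eq:two}
x_0x_1x_2\,(x_0^{r-1}+x_1^{r-1}+x_2^{r-1})+G^2=0,
\end{equation}
where $G$ is a form of degree $d/2$. For such $r$ and general $G$, the curve~\eqref{eq:two} is smooth.
\end{proposition}

The same number of lines occurs in every odd characteristic.

\begin{theorem}\label{thm:family}
Let $p$ be odd, let $q>1$ be a power of $p$, and put $d=2q+2$.
There is a $17$-dimensional family of smooth non-Hermitian plane curves $C$ of degree $d$ with
$$
s(C)\ge d^2-3d+3.
$$
For each of them, $X_C$ is unirational, its Picard number equals its second Betti number,
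and the classes of its lines span $\NS(X_C)\otimes\Q$.
\end{theorem}

Since $\dim\mathrm{PGL}_3=8$, these curves have at least $9$ moduli.

\begin{example}\label{ex:Klein}
The family contains the Klein curve
$$
x_0^{2q+1}x_1+x_1^{2q+1}x_2+x_2^{2q+1}x_0=0 .
$$
The lines $x_0+\zeta x_1+\zeta^{-2q}x_2=0$ with $\zeta^{4q^2+2q+1}=1$ are splitting lines of this curve.
\end{example}

Thus, for each prime $p$, the upper limit of $t(C)/d^2$ over the non-Hermitian curves in characteristic $p$,
as $d\to\infty$, lies between $1$ and $4$. We do not determine its exact value.
\par\medskip
For sextics with $p\neq 2$, the inequality $s(C)\le 126$ also follows from a lattice-theoretic bound of Elkies
(see Section~2 of~\cite{Degtyarev}), applied with Picard number $22$.
The tangent lines of Hermitian curves were described by Segre~\cite{Segre}.
Smooth plane curves with inseparable Gauss map were studied by Pardini~\cite{Pardini}, Homma~\cite{Homma} and Hefez~\cite{Hefez},
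and Lemma~\ref{lem:Hermitian} below belongs to their work.
Lemma~\ref{lem:finite} is due to Kaji~\cite{Kaji}. We include short proofs of both lemmas.
The Gauss map was used by Fukasawa~\cite{Fukasawa} to bound the number of Galois points.
The sextic~\eqref{eq:two} goes back to Dolgachev and Kond\=o~\cite{DK},
and splitting lines of inseparable double planes were studied in~\cite{Shimada2}.
\par\medskip
The proofs rest on three points.
(i) When the Gauss map is separable, Pl\"ucker's classical count of bitangents can be carried out on $C\times C$
with local estimates that survive wild tangency.
(ii) When it is inseparable, every totally tangent line is a point of high multiplicity on the dual curve,
unless $C$ is Hermitian.
(iii) Aronhold's construction of a quartic from seven bitangents (see Chapter~6 of~\cite{Dolgachev})
can be twisted by the Frobenius map without losing smoothness.
\par\medskip
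Section~\ref{sec:Gauss} collects the properties of the Gauss map that we need.
Theorem~\ref{thm:main}, Proposition~\ref{prop:two} and Theorem~\ref{thm:family}
are proved in Sections~\ref{sec:main}, \ref{sec:two} and~\ref{sec:family}, respectively.
Example~\ref{ex:Klein} is verified in Section~\ref{sec:Klein}.
\par\medskip
{\bf Notation.}
(1) The curve $C$ is defined by a form $F$, and $F_i=\partial F/\partial x_i$.
Its genus is $g=(d-1)(d-2)/2$.
\par
(2) For $P\in C$, we write $T_P$ for the tangent line at $P$, and $j(P)\ge 2$ for its intersection multiplicity with $C$ at $P$.
\par
(3) For a vector or a matrix $A$, we write $A^{(q)}$ for the result of raising its entries to the $q$th power.

\section{The Gauss map of $C$}\label{sec:Gauss}
The Gauss map
$$
\gamma=[F_0:F_1:F_2]\;:\;C\to\check\P^2,\qquad P\mapsto T_P
$$
is a morphism with $\gamma^*\OOO(1)=\OOO_C(d-1)$. In particular, it is finite.

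\begin{lemma}\label{lem:finite}
Only finitely many pairs $P\ne Q$ satisfy $T_P=T_Q$.
\end{lemma}

\begin{proof}
Otherwise there are a smooth irreducible projective curve $Z$ and distinct non-constant morphisms
$f_1,f_2:Z\to C$ with $\gamma\circ f_1=\gamma\circ f_2$. They have the same degree $e$.
The common tangent lines form a subbundle $V\subset\OOO_Z^3$ of rank $2$ and degree $-ed(d-1)$.
It contains the two distinct line subbundles $f_i^*\OOO_C(-1)$ of degree $-ed$.
Their tensor product maps non-trivially to $\det V$, so that $-2ed\le -ed(d-1)$.
This contradicts $d\ge 4$.
\end{proof}

Given $P\in C$, choose affine coordinates $(x,y)$ with origin $P$ in which $T_P$ is $y=0$.
Then $C$ is given at $P$ by $y=\varphi(x)$, where $\varphi\in k[[x]]$ has order $j(P)$.
In affine coordinates of $\check\P^2$ centered at $T_P$, we have
\begin{equation}\label{eq:local}
\gamma=(\varphi',\;\varphi-x\varphi'),\qquad d\gamma=\varphi''\cdot(1,-x)\,dx.
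\end{equation}
Hence $d\gamma$ vanishes identically if and only if $\varphi''=0$. This is always the case when $p=2$.
\par\medskip
For the rest of this section, suppose that $d\gamma=0$. Then $p>0$.
Let $q>1$ be the largest power of $p$ such that the affine coordinates of $\gamma$ are $q$th powers in $k(C)$,
and define $\gamma_0:C\to\P^2$ by $\gamma=\gamma_0^{(q)}$.
We have $d\gamma_0\ne 0$ by the choice of $q$, and $\gamma_0$ is generically injective by Lemma~\ref{lem:finite}.
So $\gamma_0$ maps $C$ birationally onto a plane curve $\Gamma$ of degree
$$
N=d(d-1)/q.
$$
For a tangent line $l$ of $C$, let $m(l)$ be the multiplicity of $\Gamma$ at the corresponding point.
The genus formula for $\Gamma$ gives
\begin{equation}\label{eq:genus}
\sum_l m(l)(m(l)-1)\le (N-1)(N-2)-2g=(N-d)(N+d-3).
\end{equation}
In particular $N\ge d$, that is,
\begin{equation}\label{eq:qd}
q\le d-1.
\end{equation}

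\begin{lemma}\label{lem:mult}
If $l$ is totally tangent to $C$, then $q\,m(l)\le d\le (q+1)\,m(l)$.
\end{lemma}

\begin{proof}
Let $P\in l\cap C$. By~\eqref{eq:local}, we have $\gamma_0=(u,v)$ at $P$,
where $u,v\in xk[[x]]$ satisfy $u^q=\varphi'$ and $v^q=\varphi-x\varphi'$. Thus
$$
\varphi=x\,u^q+v^q .
$$
The branch of $\Gamma$ defined by $P$ has multiplicity $\mu(P)=\min(\ord u,\ord v)\ge 1$.
The two summands of $\varphi$ have no monomial in common. Therefore $j(P)$ equals $q\mu(P)$ or $q\mu(P)+1$, and
$$
q\,\mu(P)\le j(P)\le (q+1)\,\mu(P).
$$
Since $l$ is totally tangent, the sums of $j(P)$ and of $\mu(P)$ over $l\cap C$ are $d$ and $m(l)$, respectively.
\end{proof}

\begin{lemma}\label{lem:Hermitian}
If $d=q+1$, then $C$ is Hermitian.
\end{lemma}

\begin{proof}
We have $N=d$. The pull-back $D$ of a general line by $\gamma_0$ consists of $d$ distinct points, and $h^0(D)\ge 3$.
By the Riemann-Roch theorem, $D$ imposes at most $d-2$ conditions on the canonical system,
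which is cut out by the curves of degree $d-3$.

On the other hand, $d-1$ non-collinear points impose independent conditions on these curves.
Indeed, if $P$ is one of the points, then two of the others span a line that misses $P$,
and the remaining $d-4$ points can be covered by $d-4$ lines missing $P$.
Hence any $d-1$ points of $D$ are collinear.
As $d\ge 4$, it follows that $D$ is a line section of $C$.

Consequently $\gamma_0$ is given by independent linear forms $L_0,L_1,L_2$.
After scaling them we have $F_i=L_i^q$ on $C$, and hence as polynomials, because $q<d$.
Euler's identity gives
$$
F=\sum_i x_iL_i^q={}^tx\,A\,x^{(q)}\qquad\text{for some } A\in\mathrm{GL}_3(k).
$$
By Lang's theorem~\cite{Lang} for the unitary group,
the map $B\mapsto {}^tB\,B^{(q)}$ from $\mathrm{GL}_3(k)$ to itself is surjective.
If $A={}^tB\,B^{(q)}$, then $F$ is the Fermat form in the coordinates $Bx$.
\end{proof}

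\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Step 1}
Let $C$ be the Hermitian curve $\sum x_i^{q+1}=0$.
Let $P=[a]\in C$, and let $[b]$ be another point of $T_P$, so that $\sum a_i^qb_i=0$. Then
$$
F(a+\lambda b)=\lambda^q\Bigl(\sum a_ib_i^q+\lambda F(b)\Bigr).
$$
If $\sum a_ib_i^q\ne 0$, then $T_P$ meets $C$ transversely at one further point. Otherwise $j(P)=q+1$.
The second case occurs exactly when the lines $\sum a_i^qx_i=0$ and $\sum a_i^{1/q}x_i=0$ coincide,
that is, when $P$ is $\F_{q^2}$-rational.
Since $|C(\F_{q^2})|=q^3+1$ (see~\cite{Segre}), we get $t(C)=(d-1)^3+1$.

\subsection{Step 2}
Suppose that $d\gamma=0$ and that $C$ is not Hermitian. We show that
\begin{equation}\label{eq:strict}
t(C)<4(d^2-9).
\end{equation}
We may assume $t(C)>0$. Let $m$ be the minimum of $m(l)$ over the totally tangent lines $l$.
If $m=1$, then Lemma~\ref{lem:mult} and~\eqref{eq:qd} give $d=q+1$, which is excluded by Lemma~\ref{lem:Hermitian}.
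Hence $m\ge 2$, and~\eqref{eq:genus} yields
\begin{equation}\label{eq:tN}
t(C)\le\frac{(N-d)(N+d-3)}{m(m-1)}<\frac{N^2}{m(m-1)}.
\end{equation}

\subsubsection{The case where $m\ge 3$.}
Lemma~\ref{lem:mult} gives $d\ge 6$ and $d/q\le 3m/2$. Therefore $N\le 3m(d-1)/2$, and
$$
t(C)<\frac94\cdot\frac{m}{m-1}\,(d-1)^2\le\frac{27}{8}(d-1)^2<4(d^2-9).
$$

\subsubsection{The case where $m=2$.}
Lemma~\ref{lem:mult} gives $2q\le d\le 2q+2$.
If $d\le 2q+1$, then $N\le 2d$, and~\eqref{eq:tN} gives $t(C)\le 3d(d-1)/2$.
This is less than $4(d^2-9)$ for $d\ge 4$.
If $d=2q+2$, then $q=2$, because $q$ divides $d(d-1)$.
So $d=6$ and $N=15$, and~\eqref{eq:tN} gives $t(C)\le 81<108$.

\subsection{Step 3}
In this step and the next, we assume $d\gamma\ne 0$. Then $p\ne 2$.

On $C\times C$, let $\Delta$ be the diagonal, and let $H_1,H_2$ be the pull-backs of $\OOO_C(1)$ by the projections. We have
$$
H_i^2=0,\qquad H_1\cdot H_2=d^2,\qquad H_i\cdot\Delta=d,\qquad \Delta^2=-d(d-3).
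$$
The equation $\sum_i F_i(P)\,x_i(Q)=0$ defines a divisor $T\sim (d-1)H_1+H_2$,
whose support is the set of pairs $(P,Q)$ with $Q\in T_P$.
In the coordinates of Section~\ref{sec:Gauss}, with parameters $x$ and $z$ on the two factors,
a local equation of $T$ at $(P,P)$ is
$$
\varphi(z)-\varphi(x)-\varphi'(x)(z-x)=(z-x)^2A(x,z).
$$
Here $A(x,x)=\varphi''(x)/2$ is not zero. So $T=2\Delta+R$, where $R$ is effective and does not contain $\Delta$.
Let $R'$ be the image of $R$ under the exchange of the factors.
A pair $(P,Q)\notin\Delta$ lies on $R\cap R'$ if and only if $T_P=T_Q$.
By Lemma~\ref{lem:finite}, the divisors $R$ and $R'$ have no common component. We calculate
\begin{align*}
R\cdot R'&=((d-1)^2+1)d^2-4d^2-4d(d-3)=d(d-2)(d^2-6),\\
R\cdot\Delta&=d^2+2d(d-3)=3d(d-2).
\end{align*}
Let $w(P,Q)$ be the local intersection number of $R$ and $R'$ at $(P,Q)$, minus that of $R$ and $\Delta$. Then
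\begin{equation}\label{eq:total}
\sum_{(P,Q)\in C\times C}w(P,Q)=d(d-2)(d^2-9).
\end{equation}

\begin{lemma}\label{lem:w}
We have $w(P,P)\ge (j(P)-2)(j(P)-3)$ for every $P\in C$.
If $P\ne Q$ and $T_P=T_Q$, then $w(P,Q)\ge (j(P)-1)(j(Q)-1)$.
All terms of~\eqref{eq:total} are non-negative.
\end{lemma}

\begin{proof}
Put $j=j(P)$. At $(P,P)$, the divisors $R$ and $R'$ are defined by $A(x,z)$ and $A(z,x)$.
If $j=2$, then $A$ is a unit and $w(P,P)=0$. Let $j\ge 3$, and write
$$
A(x,z)-A(z,x)=(x-z)\,B(x,z).
$$
By the additivity of intersection numbers, $w(P,P)$ is the intersection number of $A=0$ and $B=0$.
The series $A$ has order at least $j-2$, so $B$ has order at least $j-3$. This proves the first inequality.

For the second, choose an affine chart containing $P$ and $Q$ in which their common tangent is $y=0$.
Write $C$ as $y=\varphi(x)$ at $P=(a,0)$, and as $y=\psi(z)$ at $Q=(b,0)$.
Then $R$ and $R'$ are defined at $(P,Q)$ by
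$$
\psi(z)-\varphi(x)-\varphi'(x)(z-x)\quad\text{and}\quad \varphi(x)-\psi(z)-\psi'(z)(x-z).
$$
Both series belong to the ideal generated by $(x-a)^{j(P)-1}$ and $(z-b)^{j(Q)-1}$,
whose colength is $(j(P)-1)(j(Q)-1)$.

The last assertion is clear off the diagonal, and follows from the first inequality on it.
\end{proof}

\subsection{Step 4}
Let $l$ be a totally tangent line, and let $P_1,\dots,P_r$ be the points of $l\cap C$. We put
$$
\nu_i=j(P_i)-1,\qquad \nu=\sum\nu_i=d-r\ge d/2.
$$
By Lemma~\ref{lem:w}, the pairs $(P_i,P_{i'})$ contribute to~\eqref{eq:total} at least
\begin{align*}
\sum_{i\ne i'}\nu_i\nu_{i'}+\sum_i(\nu_i-1)(\nu_i-2)
&=\nu^2-5\nu+2d\\
&=\frac{d(d-2)}{4}+\Bigl(\nu-\frac d2\Bigr)\Bigl(\nu+\frac d2-5\Bigr).
\end{align*}
The last product is non-negative, since $d\ge 4$ and since $\nu>d/2$ implies $\nu\ge 3$.
Distinct totally tangent lines have no common point on $C$. Hence
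$$
t(C)\cdot\frac{d(d-2)}{4}\le d(d-2)(d^2-9),
$$
which gives $t(C)\le 4(d^2-9)$.

\subsection{Step 5}
It remains to compare the two bounds. The difference
$$
(d-1)^3+1-4(d^2-9)=(d-4)(d^2-3d-9)
$$
is zero for $d=4$ and positive for $d\ge 5$.
If $d=4$ and $p\ne 2$, then the totally tangent lines correspond to the $28$ odd theta characteristics of $C$
(see~\cite{Mumford}), and equality holds.
If $d=4$ and $p=2$, then $d\gamma=0$ and $C$ is not Hermitian, so $t(C)<28$ by~\eqref{eq:strict}.
\qed

\section{Proof of Proposition~\ref{prop:two}}\label{sec:two}
Since $p=2$ and $d$ is even, Euler's identity reads $\sum x_iF_i=0$.
For $P=[a]\in\P^2$, put $F_P=\sum a_iF_i$.
A binary form is a square if and only if its partial derivatives vanish.
Hence a line $l$ is splitting if and only if $F_P$ vanishes on $l$ for all $P\in l$.

The form $F_P$ is never zero. Indeed, suppose after a change of coordinates that $F_2=0$.
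Then $F_0=x_1H$ and $F_1=x_0H$ for a form $H$ of degree $d-2>0$, and $C$ is singular at a common zero of $F$ and $H$.
It follows that at most $d-1$ splitting lines pass through any point.

At the intersection point of two splitting lines, all of $F_0,F_1,F_2$ vanish.
They do not all vanish identically on a line, because every line meets the smooth curve $C$.
So a splitting line meets the other splitting lines in at most $d-1$ points. We obtain
$$
s(C)\le 1+(d-1)(d-2)=d^2-3d+3.
$$

Suppose that equality holds, and put $r=d-2$.
There are $r^2+r+1$ splitting lines. Each of them contains $r+1$ intersection points,
and each intersection point lies on $r+1$ of them.
These lines and points therefore form a subplane of order $r$ of $\P^2(k)$.
We choose four of its points, no three collinear, as the frame of coordinates.
A subplane containing the frame is the plane over a subfield.
Thus $r$ is a power of $2$, and the splitting lines are the $\F_r$-rational lines.
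Looking at those through $[1:0:0]$, we find
$$
F_0=c_0\,(x_1^rx_2+x_1x_2^r),\qquad c_0\in k^\times,
$$
and similarly for $F_1$ and $F_2$ with constants $c_1$ and $c_2$.
Euler's identity gives $c_0=c_1=c_2$, and we may scale $F$ so that these constants are $1$.
Then $F$ has the same partial derivatives as the first summand of~\eqref{eq:two}, and so differs from it by a square.

Conversely, if $r$ is a power of $2$ and $F$ is the form in~\eqref{eq:two}, then
$$
\sum a_iF_i(x)=\det(a,x,x^{(r)}).
$$
Hence every $\F_r$-rational line is splitting. The common zeros of the $F_i$ are the points of $\P^2(\F_r)$.
For general $G$, the form $F$ vanishes at none of these points, and the curve is smooth.
\qed

\section{Proof of Theorem~\ref{thm:family}}\label{sec:family}
We put
$$
n=d^2-3d+3=4q^2+2q+1.
$$
No curve of degree $d$ is Hermitian, because $d-1=2q+1$ is prime to $p$.

\subsection{The double covering}
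Let $Q=(Q_0,Q_1,Q_2)$ be a triple of quadratic forms in $u=(u_0,u_1,u_2)$ without common zeros in $\P^2$.
Let $M(x)$ be the symmetric matrix of the quadratic form $\sum x_iQ_i$, and consider the form
$$
F_Q(x)={}^tx^{(q)}\,\adj M(x)\;x^{(q)}
$$
of degree $d$, where $\adj$ denotes the adjugate matrix.
The triples $Q$ up to scalars for which $F_Q$ defines a smooth curve form an open subset $U$ of $\P^{17}$.
We shall see in Section~\ref{sec:Klein} that $U$ is not empty.

Fix $Q\in U$, let $C$ be the curve $F_Q=0$, and define $X\subset\P^2\times\P^2$ by
\begin{equation}\label{eq:X}
\sum u_ix_i^q=0,\qquad \sum x_iQ_i(u)=0.
\end{equation}
Let $\psi$ and $\pi$ be the projections of $X$ to the $x$-plane and to the $u$-plane.
The fiber of $\psi$ over $x$ is the zero scheme of the binary form obtained by restricting $M(x)$ to the subspace $\sum u_ix_i^q=0$.
In a local basis $b_1(x),b_2(x)$ of this subspace, the determinant of the binary form is
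$$
{}^t(b_1\times b_2)\,\adj M(x)\,(b_1\times b_2),
$$
which is $F_Q$ times a unit.
If the binary form were zero at some point, then its determinant would vanish there to order at least $2$,
contrary to the smoothness of $C$.
Thus $\psi$ is a finite double covering branched along $C$, and $X\cong X_C$.

\subsection{The splitting lines}
As a set, the fiber of $\pi$ over $u$ is the intersection of the two lines
$$
\sum u_i^{1/q}x_i=0\quad\text{and}\quad l_u:\ \sum Q_i(u)\,x_i=0.
$$
These lines coincide if and only if $u$ belongs to the set $\Sigma$ of fixed points of the endomorphism
$$
u\mapsto Q(u)^{(q)}
$$
of $\P^2$. This endomorphism is given by forms of degree $2q$ and has zero differential.
Its graph therefore meets the diagonal transversely, and $|\Sigma|=1+2q+(2q)^2=n$.

For $u\in\Sigma$, the curve $E_u=l_u\times\{u\}$ lies on $X$ and is mapped isomorphically onto $l_u$.
So $l_u$ is a splitting line.
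The point $u$ is recovered from $l_u$ by raising its coefficients to the $q$th power.
Hence these lines are distinct, and $s(C)\ge n$.

\subsection{The N\'eron-Severi lattice}
The morphism $\pi$ is bijective over $\P^2\setminus\Sigma$.
So $k(X)$ is purely inseparable over $k(\P^2)$, and is contained in the rational function field $k(\P^2)^{1/p^e}$ for some $e$.
Thus $X$ is unirational, and $b_1(X)=b_3(X)=0$.
The Euler number of the tame double covering $X$ is $6-(2-2g)=n+3$, so that $b_2(X)=n+1$.

The $n$ curves $E_u$ are disjoint and are contracted by $\pi$. Their classes span a negative-definite lattice of rank $n$.
Together with the class $h$ of $\psi^*\OOO(1)$, which has $h^2=2$, they span a lattice of rank $n+1=b_2(X)$.
Since $h$ is the sum of the classes of the two lines over any $l_u$, the classes of lines span $\NS(X)\otimes\Q$.

\subsection{The dimension of the family}
We prove that the map $Q\mapsto C$ has finite fibers on $U$.
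By Theorem~\ref{thm:main}, a curve $C$ has only finitely many sets of $n$ splitting lines.
So it suffices to show that $Q$ is determined by the set $\{l_u\mid u\in\Sigma\}$.

Suppose that $Q'\in U$ gives the same set.
Then it gives the same $\Sigma$, and the quartic forms $Q_iQ'_j-Q_jQ'_i$ vanish on $\Sigma$.
The finite set $\Sigma$ is the common zero locus of the forms $u_iQ_j^q-u_jQ_i^q$ of degree $2q+1$.
By B\'ezout's theorem, a non-zero quartic form vanishes at no more than $4(2q+1)$ points of $\Sigma$.
As $q\ge 3$, we have $4(2q+1)<n$.
Hence all $Q_iQ'_j-Q_jQ'_i$ are zero, and $Q=Q'$ in $\P^{17}$.
\qed

\section{Calculation of Example~\ref{ex:Klein}}\label{sec:Klein}
Take $Q=(u_1^2,u_2^2,u_0^2)$. Then $M(x)$ is diagonal with entries $x_2,x_0,x_1$, and
$$
F=F_Q=A_0+A_1+A_2,\qquad A_i=x_i^{2q+1}x_{i+1},
$$
where the indices are taken modulo $3$. Since $2q+1=1$ in $k$, we have $F-x_iF_i=A_{i+1}$.
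At a singular point of $F=0$, all the $A_i$ would vanish, and the point would be a vertex of the coordinate triangle.
But $F_{i+1}\ne 0$ at the vertex where $x_i\ne 0$.
So the curve is smooth, and $U$ is not empty.

If $\zeta^n=1$ and $u=(1,\zeta^q,\zeta^{-2q^2})$, then
$$
Q(u)=(\zeta^{2q},\zeta^{-4q^2},1)=\zeta^{2q}\,(1,\zeta,\zeta^{-2q}).
$$
Hence $u\in\Sigma$, and $l_u$ is the line $x_0+\zeta x_1+\zeta^{-2q}x_2=0$.
For $\zeta=1$, the splitting is expressed by the congruence
$$
F\equiv-\,(x_0^{q+1}-x_1^qx_2)^2\pmod{x_0+x_1+x_2}.
$$

\end{document}
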